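\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}

\title{Compactifications of triples of points and binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} Let $F(X,3)$ be the space of ordered triples of distinct
points of $X$. Evain showed that exactly eleven compactifications of $F(X,3)$
and its quotients can be cut out by incidence relations in products of iterated
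Hilbert schemes. We give a short proof, valid in every dimension and
characteristic. It rests on one fact: the subschemes of length two of a scheme
of length three are the zeros of a binary cubic form. Seven of the
compactifications parametrize partial factorizations of this form. The other
four are obtained by marking a point.

\section{Introduction}

\subsection{Some classical compactifications}

The first compactification of $F(\PP^2,3)$ adapted to enumerative geometry is
Schubert's variety of triangles \cite{Sch}, later studied by Semple \cite{S}.
Le Barz \cite{LB} built its analogue for any smooth $X$ by recording the three
points, the three pairs and the triple in Hilbert schemes, and Keel \cite{Kee}
described the functor it represents. Kleiman's iterated blow-ups \cite{K} and
Cheah's nested Hilbert schemes \cite{Ch} record only part of these data.
More recently, Deopurkar and Patel \cite{DP} used a smooth space of unordered
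plane triangles to count Veronese surfaces.

\subsection{The problem}

Evain \cite{Ev} placed such constructions in one family. Three distinct points
give pairs, which are points of $\Hilb^2X$, then pairs of pairs, which are
points of $\Hilb^2\Hilb^2X$, and so on. An \emph{enrichment} $\eta$ is a finite
choice of such data that includes the triple itself. In the corresponding
product of Hilbert schemes we have the closure $A_\eta(X)$ of the image of
$F(X,3)$, and the scheme $R_\eta(X)$ defined by the evident incidence
relations. The enrichment is \emph{admissible} if the two agree for all smooth
varieties $X$. The problem is to classify the compactifications $R_\eta(X)$
with $\eta$ admissible. Isomorphisms must commute with the maps from $F(X,3)$
and, as in \cite[\S4.2.5]{Ev}, the three points may be renumbered.

\subsection{The results}

We work over an algebraically closed field $k$ of any characteristic. Our aim
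is a new proof of the classification theorem \cite[Th\'eor\`eme 1]{Ev}.

\begin{thm}[Evain]\label{main}
There are eleven admissible enrichments, called the models, such that:
\begin{enumerate}
\item the models involve only factors $\Hilb^iX$ and $\Hilb^i\Hilb^jX$;
\item if $\eta$ is admissible then, after renumbering, there is a model $\beta$
such that $R_\eta(X)$ and $R_\beta(X)$ are isomorphic compactifications for
every projective scheme $X$;
\item if $X$ is a smooth variety of dimension at least two, no two models give
isomorphic compactifications, even after renumbering.
\end{enumerate}
\end{thm}

The proof in \cite{Ev} degenerates to special points and checks smoothness
there by three computations in local coordinates, which build on those of
Le Barz. It then propagates admissibility through a series of lemmas and a
seven-case analysis of the $2^{10}$ enrichments of level at most two.

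Here we attach to each subscheme of length three a binary cubic form $\varphi$.
The data in $\Hilb^2X$, $\Hilb^2\Hilb^2X$ and $\Hilb^3\Hilb^2X$ become linear,
quadratic and cubic factors of $\varphi$. Divisibility by given factors is a
linear condition on $\varphi$, and this one remark replaces the degenerations
and the local computations. The classification reduces to adding and
subtracting divisors on a line. The number eleven appears as $7+4$, where $7$
counts the partitions of $0,1,2,3$. We also obtain a proof of the third
assertion, which is left implicit in the arXiv version of \cite{Ev}.

\subsection{Origin of the ingredients}

The correspondence between cubic algebras and binary cubic forms is due to
Delone and Faddeev \cite{DF}. It was extended by Miranda \cite{M}, by Gan,
Gross and Savin \cite{GGS}, and by Deligne; see \cite[\S2]{W} and
\cite[\S5]{P}. Lemma~\ref{smooth} is standard deformation theory; compare
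\cite[\S4]{P}. A Gorenstein triple cover is known to be the zero scheme of its
form \cite{CE}, and Proposition~\ref{key} is a variant that needs no Gorenstein
hypothesis. Binary cubics also appear in \cite{DFV}, as normal directions to
the non-curvilinear locus of $\Hilb^3\PP^2$.

From \cite{Ev} we keep the definitions and four ideas: the residual point in
families, which goes back to \cite{LB}; the use of a flat universal family to
mark a point; the test for non-admissibility by choosing too many doublets in a
fat point; and the principle that curvilinear triples make the higher levels
redundant. All these ingredients are proved below. We assume only general facts
on Hilbert schemes, smooth morphisms and relative divisors.

\section{Definition of the compactifications}

We restate the definitions of \cite[\S2]{Ev} for three points. Let $X$ be a
projective $k$-scheme; varieties are irreducible. Put $F=F(X,3)$ and
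$H=\Hilb^3X$. Subschemes of length two and three are called \emph{doublets} and
\emph{triplets}. The reduced triplets form an open set $H^\circ\subset H$, and
$F\to H^\circ$ is finite \'etale of degree six.

\subsection{Definition by closure}

A \emph{structure} is obtained from $E_0=\{1,2,3\}$ by repeatedly passing to
the set of subsets of a fixed positive size and then choosing an element.
A singleton is identified with its element, and $\Hilb^1Y$ with $Y$. A set of
three elements has three pairs and one triple, so the structures are easy to
list. Let $E_{l+1}$ be the set of pairs in $E_l$, and number the elements of
$E_l$ by
\[
e_{0,i}=i,\qquad e_{l+1,i}=E_l\setminus\{e_{l,i}\}.
\]
The structures are the $e_{l,i}$ and the triples $t_l=E_l$, for $l\geq0$.
Put $X_0=X$ and $X_{l+1}=\Hilb^2X_l$. The space $H_\sigma$ of a structure
$\sigma$ is $X_l$ if $\sigma=e_{l,i}$, and $\Hilb^3X_l$ if $\sigma=t_l$.
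Replacing each $i$ by the $i$-th point of a configuration gives a morphism
$f_\sigma:F\to H_\sigma$.

We abbreviate $e_{0,i},e_{1,i},e_{2,i}$ to $p_i,d_i,q_i$. Thus, for
$\{i,j,h\}=\{1,2,3\}$,
\[
d_i=\{p_j,p_h\},\qquad q_i=\{d_j,d_h\},\qquad
t_0=\{p_1,p_2,p_3\},\qquad t_1=\{d_1,d_2,d_3\}.
\]
The structures $p_i,d_i,q_i,t_0,t_1$ have \emph{level at most two}, and the
others have \emph{higher level}. We call $d_i,q_i,t_1$ the \emph{blocks}; they
are the nonempty subsets of $E_1$.

\begin{defi}
An \emph{enrichment} is a finite set $\eta$ of structures containing $t_0$.
We put $H_\eta=\prod_{\sigma\in\eta}H_\sigma$ and
$f_\eta=(f_\sigma):F\to H_\eta$. The scheme-theoretic image of $f_\eta$ is
denoted by $A_\eta=A_\eta(X)$.
\end{defi}

\subsection{Definition by incidence}

The structures $e_{l,i}$ and $t_l$ with $l\geq m$ are said to be \emph{over}
$E_m$. The \emph{support} in $E_m$ of such a structure is the set of elements
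of $E_m$ from which it is built. It is all of $E_m$, except for the singletons
$e_{m,i}$ and the pairs $e_{m+1,i}$.

Consider a point of $H_\eta$ with values in a scheme $B$. If $\tau\in\eta$ is
a subset of $E_m$, its coordinate is a subscheme $[\tau]\subset B\times X_m$,
finite and flat over $B$. Let $\sigma\in\eta$ be over $E_m$ and let
$Z\subset B\times X_m$ be closed. We say that $\sigma$ \emph{lies on} $Z$ if
its coordinate is a section of the corresponding iterated relative Hilbert
scheme of $Z/B$, which is closed in $B\times H_\sigma$. When $\sigma$ is a
subset of $E_m$, this means $[\sigma]\subset Z$.

\begin{defi}
Let $\tau_1,\dots,\tau_s\in\eta$ be subsets of $E_m$ which cover the support of
a structure $\sigma\in\eta$ over $E_m$. The \emph{relation}
$\sigma\subset\tau_1\cdots\tau_s$ \emph{in $X_m$} requires $\sigma$ to lie on
the subscheme with ideal $I([\tau_1])\cdots I([\tau_s])$. All these relations
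together define a closed subscheme $R_\eta=R_\eta(X)$ of $H_\eta$. We call
$\eta$ \emph{admissible} if $A_\eta=R_\eta$ as schemes for every smooth
variety $X$.
\end{defi}

\section{Properties that follow from the definitions}

\subsection{Base change}

\begin{lm}\label{base}
If $X$ is closed in $Y$, then
$R_\eta(X)=R_\eta(Y)\times_{\Hilb^3Y}\Hilb^3X$.
\end{lm}

\begin{proof}
If the triplet lies on $X$, so does every coordinate, by the relations
$\sigma\subset t_0$. A relation means the same in $X_m$ as in $Y_m$, because
products of ideals commute with restriction.
\end{proof}

An isomorphism of compactifications for $\PP^n$ commutes, by density, with the
projections to $\Hilb^3\PP^n$. It therefore induces an isomorphism for every
closed $X\subset\PP^n$. \emph{From now on, $X$ is a smooth variety.}

Then $A_\eta$ is reduced, and a closed condition which holds on $f_\eta(F)$
holds on $A_\eta$. In particular $A_\eta\subset R_\eta$. As $F\to H^\circ$ is
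finite, the part of $A_\eta$ above $H^\circ$ is $f_\eta(F)$. So $A_\eta$ has at
most six points above a reduced triplet.

\subsection{Forgetful morphisms}

If $\eta\subset\eta'$, the projection $A_{\eta'}\to A_\eta$ is proper and
dominant, hence surjective.

\begin{defi}
Two enrichments $\eta,\eta'$ are \emph{equivalent} if, for every smooth variety
$X$, some isomorphism $A_\eta\to A_{\eta'}$ takes $f_\eta$ to $f_{\eta'}$. We
say that $\eta$ \emph{determines} a structure $\sigma$ if, for every smooth
variety $X$, we have $f_\sigma=g\circ f_\eta$ for some morphism
$g:A_\eta\to H_\sigma$.
\end{defi}

In that case $A_{\eta\cup\{\sigma\}}$ is the graph of $g$, and any enrichment
containing $\eta$ or equivalent to $\eta$ also determines $\sigma$. So, up to
equivalence, we may add or delete a structure that is determined by the others.
Some of the morphisms $g$ will come from the next lemma.

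\begin{lm}[residual point]\label{res}
Let $Z\subset Z'\subset B\times X$ be finite and flat over $B$, of degrees $n$
and $n+1$. There is a unique section $r$ of $B\times X\to B$ with
$I(Z)I(r)\subset I(Z')$.
\end{lm}

\begin{proof}
The $\cO_B$-module $J=I(Z)/I(Z')$ is invertible. So the algebra of $Z'$ acts on
$J$ through a homomorphism to $\cO_B$, and the annihilator of $J$ is the ideal
of a section. The condition says that $I(r)$ is contained in this ideal. Two
sections are equal as soon as one contains the other.
\end{proof}

\section{Study and classification of the compactifications}

\subsection{The cubic form of a triplet}

Let $C$ be an algebra, locally free of rank three over a ring $S$, and let
$\bar u,\bar v$ be a basis of $C/S$. Adjusting lifts by scalars, we find unique
lifts $u,v\in C$ with $uv\in S$. Write
\[
uv=n,\qquad u^2=m+a_1u-a_0v,\qquad v^2=m'+a_3u-a_2v .
\]
Such a commutative table is associative if and only if $u^2v=u(uv)$ and
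$uv^2=(uv)v$. On comparing coefficients, this becomes
\[
n=-a_0a_3,\qquad m=-a_0a_2,\qquad m'=-a_1a_3 .
\]
Thus the triples $(C,\bar u,\bar v)$ correspond to arbitrary quadruples
$(a_0,\dots,a_3)\in S^4$. The map
\[
\varphi:C/S\to\textstyle\bigwedge^2(C/S),\qquad w\mapsto w^2\wedge w,
\]
is well defined, does not depend on the basis, and is the binary cubic form
\[
\varphi(x\bar u+y\bar v)=(a_0x^3+a_1x^2y+a_2xy^2+a_3y^3)\,\bar u\wedge\bar v .
\]

Let $T\to H$ be the universal triplet and $\cC$ its sheaf of algebras on $H$.
Let $P\to H$ be the $\PP^1$-bundle of lines in $\cC/\cO_H$, and let
$V\subset P$ be the zero scheme of $\varphi$.

\begin{prop}\label{key}
The $H$-schemes $\Hilb^2(T/H)$ and $V$ are canonically isomorphic.
\end{prop}

\begin{proof}
We compare points with values in $\Spec S\to H$. A doublet is an ideal
$J\subset C$ with $C/J$ locally free of rank two. Since $1$ is nonzero in each
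fibre of $C/J$, the ideal $J$ maps isomorphically onto a line subbundle of
$C/S$. We must show that a line subbundle lifts to an ideal if and only if
$\varphi$ vanishes on it, and that the lift is unique.

Working locally, we take the line to be $S\bar u$. Its lifts are the direct
summands $S(u-s)$, with $s\in S$. Suppose that $S(u-s)$ is an ideal. Its
element $v(u-s)=n-sv$ has no term in $u$, so it is zero and $s=0$. Then
$u^2\in Su$ gives $a_0=0$, that is, $\varphi(\bar u)=0$. Conversely, if $a_0=0$
then $uv=0$ and $u^2=a_1u$, so $Su$ is an ideal.
\end{proof}

For example, a \emph{fat point} $\Spec k[u,v]/(u,v)^2$ has $\varphi=0$, so its
scheme of doublets is $\PP^1$.

A finite flat closed subscheme of a $\PP^1$-bundle is a relative Cartier
divisor. Locally on the base it is given by a binary form that is nonzero on
every fibre. Such divisors can be added. If $D\subset D'$, then $D'=D+D''$ for
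a unique divisor $D''$; in particular $D=D'$ if the degrees agree. By
Proposition~\ref{key} and the relations $\tau\subset t_0$, \emph{the coordinate
of a block $\tau$ on $R_\eta$ is a divisor $[\tau]$ of $P$ contained in $V$}.
If $\eta$ contains disjoint blocks $\tau_1,\dots,\tau_r$ and their union
$\tau$, then the relation $\tau\subset\tau_1\cdots\tau_r$ in $X_1$ reads
\begin{equation}\label{sum}
[\tau]=[\tau_1]+\dots+[\tau_r].
\end{equation}

\begin{lm}\label{smooth}
Let $\widetilde H\to H$ be the bundle of bases of $\cC/\cO_H$. The morphism
$(a_0,\dots,a_3):\widetilde H\to\Aff^4$ is smooth.
\end{lm}

\begin{proof}
We use the infinitesimal criterion. Let $S'\to S$ be a surjection with kernel
of square zero, and take an $S$-point of $\widetilde H$, with algebra $C$.
Lifting the $a_i$ to $S'$ gives a based algebra $C'$ that lifts $C$. As $X$ is
smooth, $\Spec C\to X$ extends to $\Spec C'$. The resulting map
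$\Spec C'\to\Spec S'\times X$ is a closed immersion by Nakayama's lemma.
\end{proof}

\subsection{Eleven admissible enrichments}

Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of an integer
$|\lambda|\leq3$. The enrichment $\beta_\lambda$ consists of $t_0$, of disjoint
blocks $\tau_1,\dots,\tau_r$ of sizes $\lambda_1,\dots,\lambda_r$, and of their
union if $r>0$. We choose the blocks as follows.
\[
\begin{array}{c|ccccccc}
\lambda&\emptyset&(1)&(2)&(1,1)&(3)&(2,1)&(1,1,1)\\ \hline
\tau_1,\dots,\tau_r&\text{none}&d_3&q_1&d_2,d_3&t_1&q_3,d_3&d_1,d_2,d_3
\end{array}
\]
For $\lambda=\emptyset,(3),(1),(2,1)$ we also put
$\beta_\lambda^+=\beta_\lambda\cup\{p_1\}$. These are the eleven
\emph{models}, and they satisfy the first assertion of Theorem~\ref{main}. We
write $R_\lambda$ and $R_\lambda^+$ for their incidence schemes.

Let $M_\lambda$ be the $H$-scheme of tuples $(D_1,\dots,D_r)$ of divisors of
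$P$, of degrees $\lambda_1,\dots,\lambda_r$, such that
$D_1+\dots+D_r\subset V$.

\begin{prop}\label{adm}
The eleven models are admissible. Moreover $R_\lambda=M_\lambda$, and this
scheme is smooth.
\end{prop}

\begin{proof}
Since $A_\eta\subset R_\eta$, it suffices to embed $R_\eta$ as a closed
subscheme of a reduced scheme in which the image of $F$ is dense. The three
schemes are then equal.

By \eqref{sum}, $R_\lambda$ is a closed subscheme of $M_\lambda$. Let
$N\subset\prod_j\PP^{\lambda_j}\times\Aff^4$ parametrize binary forms
$g_1,\dots,g_r$ of degrees $\lambda_1,\dots,\lambda_r$, each up to a scalar,
together with a cubic form divisible by $g_1\cdots g_r$. By definition,
\[
M_\lambda\times_H\widetilde H=N\times_{\Aff^4}\widetilde H .
\]
Now $N$ is a vector bundle of rank $4-|\lambda|$ over
$\prod_j\PP^{\lambda_j}$, so it is smooth and irreducible. It maps onto
$\Aff^4$, so the open subset of $N$ where the cubic algebra is \'etale is
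nonempty, hence dense. By Lemma~\ref{smooth}, the projection of the fibre
product to $N$ is smooth, and in particular open. Therefore $M_\lambda$ is
smooth and its part above $H^\circ$ is dense. Above a reduced triplet, $V$
consists of three reduced points and the $D_j$ are disjoint subsets of them.
Every such choice comes from a numbering of the triplet, that is, from $F$.
This settles $\beta_\lambda$.

Let $U\to R_\lambda$ be the family $[t_0]$ if $\lambda=\emptyset$ or $(3)$, and
the family $[d_3]\subset R_\lambda\times X$ if $\lambda=(1)$ or $(2,1)$. The
relation $p_1\subset t_0$, respectively $p_1\subset d_3$, makes $R_\lambda^+$
a closed subscheme of $U$. The scheme $U$ is finite and flat over the smooth
scheme $R_\lambda$, and \'etale over its part above $H^\circ$. So $U$ is
reduced and its part above $H^\circ$ is dense. That part is again the image of
$F$.
\end{proof}

The case $\lambda=\emptyset$ gives $A_{\{t_0\}}=H$. Hence every $A_\eta$ maps
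onto $H$.

\subsection{Non-admissible enrichments}

\begin{prop}\label{obs}
An admissible enrichment $\eta$ satisfies the following conditions.
\begin{itemize}
\item[(a)] If $\eta$ contains $p_i$ and none of $d_1,d_2,d_3$, then all its
other elements are among the $t_l$.
\item[(b)] If $\eta$ contains a structure of higher level, then its blocks
cover $E_1$.
\item[(c)] If $\eta$ contains two of the $q_i$, then it contains $t_1$ or some
$d_j$.
\end{itemize}
\end{prop}

\begin{proof}
Take $X=\PP^2$, a point $o\in X$, and the fat point $T_o$ with ideal
$\fm_o^2$. When a condition fails, we show that $R_\eta\neq A_\eta$.

\medskip\noindent
\emph{Condition (a).} Suppose that $\eta$ contains no $d_j$. Let $\eta'$
consist of $t_0$ and the $p_i$ in $\eta$, and let $\eta''$ be $\eta$ without
the $p_i$. Every $\sigma\in\eta''$ has full support in $E_0$. So a relation
$\sigma\subset\tau_1\cdots\tau_s$ in $X_0$ follows from $\sigma\subset t_0$ and
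$t_0\subset\tau_1\cdots\tau_s$. Hence
\[
R_\eta=R_{\eta'}\times_HR_{\eta''},
\]
and both factors map onto $H$.

Suppose that $\eta$ contains exactly two of the $p_i$. Each can be any point of
the triplet, so $R_\eta$ has at least nine points above a reduced triplet. The
same holds if $\eta$ contains exactly one $p_i$ and some $e_{l,j}$ with
$l\geq2$, for then each factor has at least three such points. But $A_\eta$ has
at most six.

Suppose that $\eta$ contains $p_1,p_2,p_3$. The identity
$\operatorname{Tr}(w)=w(p_1)+w(p_2)+w(p_3)$, for $w$ in $\cC$, holds on $F$ and
hence on $A_\eta$. Over $k[\varepsilon]/(\varepsilon^2)$, take the constant
triplet $T_o$, take $p_1=p_2=o$, and let $p_3$ be a nonzero tangent vector at
$o$. This is a point of $R_{\eta'}$, because $I(p_1)I(p_2)$ is already the
ideal of $T_o$. Complete it by a constant point of $R_{\eta''}$. The identity
fails for some $w\in\fm_o/\fm_o^2$, since every such $w$ has trace zero.

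\medskip\noindent
\emph{A construction for (b) and (c).} Put $L=\Hilb^2T_o\simeq\PP^1$ and
$\Pi=\Hilb^2L\simeq\PP^2\subset X_2$. A $k$-point of $A_\eta$ above $T_o$ lifts
to $A_{\eta\cup\{d_1,d_2,d_3\}}$. Let $z_1,z_2,z_3\in L$ be the values of the
$d_i$ there. The relations $\sigma\subset d_1d_2d_3$ in $X_1$ and \eqref{sum}
show that
\begin{equation}\label{test}
\text{its coordinates involve at most three points of $L$, and }
[q_i]=z_j+z_h\text{ for }q_i\in\eta .
\end{equation}

We construct points of $R_\eta$ that violate \eqref{test}. Let $E_2$ and $\Pi$
play the roles of $E_0$ and $X$. The structures of $\eta$ over $E_2$, together
with $q_1,q_2,q_3,t_2$, then form an enrichment; call its closure $A'$. A point
$y\in A'$ gives values to these structures. In particular it gives to each
$q_i$ a divisor $Q_i$ of degree two on $L$. Give $t_0$ the value $T_o$, each
$p_i\in\eta$ the value $o$, and each $d_i\in\eta$ a value in $L$. In all the
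cases below $t_1\notin\eta$, so this defines a point of $H_\eta$.

The relations in $X_m$ for $m\geq2$ hold because $y\in A'$. Those in $X_0$ hold
too: every coordinate lies on $T_o$, every doublet of $T_o$ contains $o$, and
a product of two or more of the ideals concerned is contained in $\fm_o^2$.
Only the relations in $X_1$ remain to be checked.

\medskip\noindent
\emph{Condition (b).} If the blocks do not cover $E_1$, we may assume that they
are among $d_2,d_3,q_1$. No other structure has support in $\{d_2,d_3\}$, so no
other structure occurs in a relation in $X_1$. Let $y$ come from a
configuration $(Q_1,Q_2,Q_3)$ of pairwise disjoint reduced divisors, and let
$d_2,d_3$ be the two points of $Q_1$. All relations hold. A structure of higher
level involves at least two of the $Q_i$, hence four points of $L$, and
\eqref{test} fails.

\medskip\noindent
\emph{Condition (c).} If it fails, we may assume that the blocks are $q_1,q_2$
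or $q_1,q_2,q_3$. The relations in $X_1$ then reduce to those of the form
$\sigma\subset q_iq_j$.

In the first case, take distinct points $w_1,\dots,w_4\in L$ and let $y$ come
from the configuration $(w_1+w_2,\,w_3+w_4,\,w_1+w_3)$. All its coordinates lie
on $Q_1+Q_2$, so the relations hold. Four points of $L$ occur, and \eqref{test}
fails.

In the second case, take a reduced divisor $Q\in\Pi$ with equation $g$, and the
fat point $T'\subset\Pi$ supported at $Q$. Since $A'$ maps onto $\Hilb^3\Pi$,
we can choose $y$ above $T'$. All its coordinates lie on $T'$, and
$Q_1=Q_2=Q_3=Q$. The family of divisors parametrized by $T'$ has an equation
$g+\nu$ with $\nu^2=0$, and $(g+\nu)(g-\nu)=g^2$. So $T'\subset\Hilb^2(2Q)$.
Hence all coordinates of $y$ lie on $2Q=Q_i+Q_j$, and the relations hold. But
\eqref{test} would give $z_1=z_2=z_3$ and $Q=2z_1$, whereas $Q$ is reduced.
\end{proof}

\subsection{Propagation lemmas}

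The lemmas of this section concern the closures $A_\eta$ and do not assume
admissibility. The structure $t_0$ is always understood to be present.

\begin{lm}\label{low}
\begin{itemize}
\item[(i)] Let $\{i,j,h\}=\{1,2,3\}$. Then $d_i$ determines $p_i$, and $d_i$
together with $p_j$ determines $p_h$.
\item[(ii)] If $\tau,\tau'$ are disjoint blocks, any two of
$\tau,\tau',\tau\cup\tau'$ determine the third.
\end{itemize}
\end{lm}

\begin{proof}
For (i), apply Lemma~\ref{res} to $[d_i]\subset[t_0]$ and to
$[p_j]\subset[d_i]$. For (ii), take the sum or the difference of the two given
divisors. The inclusion that is needed, $[\tau]+[\tau']\subset V$ or
$[\tau]\subset[\tau\cup\tau']$, holds on $F$ and hence on the closure.
\end{proof}

\begin{lm}\label{high}
If $t_1\in\eta$, then $\eta$ determines every $t_l$. For $l\geq1$, such an
$\eta$ determines $e_{l,i}$ if and only if it determines $d_i$.
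\end{lm}

\begin{proof}
Put $B=A_\eta$, $T_1=[t_1]$ and
$T_{l+1}=\Hilb^2(T_l/B)\subset B\times X_{l+1}$. Since $T_1$ is a divisor of
degree three in a $\PP^1$-bundle, the map $D\mapsto T_1-D$ is an isomorphism
$\Hilb^2(T_1/B)\to T_1$. By induction we get isomorphisms $T_l\simeq T_1$
which, over $F$, take $e_{l,i}$ to $d_i$. So $T_l$ is flat of degree three and
defines the morphism $B\to\Hilb^3X_l$ required for $t_l$. By density, a
morphism $B\to X_l$ that induces $f_{e_{l,i}}$ is a section of $T_l$. The
isomorphism matches these sections with the sections of $T_1$ that induce
$f_{d_i}$.
\end{proof}

\begin{lm}\label{disjoint}
Suppose that $\eta$ satisfies (c). Up to equivalence, its blocks can be
replaced by pairwise disjoint blocks with the same union. If no $d_j$ is among
the new blocks, then the blocks have not changed.
\end{lm}

\begin{proof}
As long as there are two blocks $\tau\subsetneq\tau'$, replace $\tau'$ by
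$\tau'\setminus\tau$, which Lemma~\ref{low}(ii) allows. The total size drops,
so the process stops. At each step $\tau$ or $\tau'\setminus\tau$ is a
singleton $d_j$, and singletons are never removed. This gives the last
assertion.

At the end no block contains another. If two of them meet, they are two of the
$q_i$. Every $d_j$ is contained in one of these two, and $t_1$ contains both,
so neither $t_1$ nor any $d_j$ is present. Then no step was made, and $\eta$
violates (c).
\end{proof}

\subsection{Classification in level at most two}

\begin{prop}\label{two}
An enrichment of level at most two which satisfies (a) and (c) is equivalent,
after renumbering, to a model.
\end{prop}

\begin{proof}
Make the blocks disjoint by Lemma~\ref{disjoint}, add their union by
Lemma~\ref{low}(ii), and renumber. We obtain some $\beta_\lambda$ together with
some of the $p_i$. There are three possibilities.
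\begin{itemize}
\item $\lambda=\emptyset$, $(2)$ or $(3)$. There is no $d_j$, so the enrichment
has not changed and (a) applies. Either there is no $p_i$, or there is exactly
one and $\lambda\neq(2)$. After renumbering we have $\beta_\lambda$ or
$\beta_\lambda^+$.
\item $\lambda=(1)$ or $(2,1)$. By Lemma~\ref{low}(i), $d_3$ determines $p_3$,
and in its presence $p_1$ and $p_2$ determine each other. We get
$\beta_\lambda$ or $\beta_\lambda^+$.
\item $\lambda=(1,1)$ or $(1,1,1)$. By Lemma~\ref{low}(i), $d_2$ and $d_3$
determine $p_2$, $p_3$ and then $p_1$. We get $\beta_\lambda$.\qedhere
\end{itemize}
\end{proof}

\subsection{Higher levels and proof of Theorem~\ref{main}}

Let $\eta$ be admissible. It satisfies (a), (b) and (c) by
Proposition~\ref{obs}. Suppose that it contains a structure of higher level.
By (b), Lemma~\ref{disjoint} and Lemma~\ref{low}(ii), it determines $t_1$, so
we may add $t_1$. By Lemma~\ref{high} we may then delete each $t_l$ with
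$l\geq2$, and exchange each $e_{l,i}$ with $l\geq3$ for $d_i$. The result has
level at most two. It satisfies (c) because it contains $t_1$. It also
satisfies (a): if it contains $p_i$ and no $d_j$, then so did $\eta$, and the
result is $\{t_0,t_1,p_i\}$.

Proposition~\ref{two} now shows that every admissible $\eta$ is equivalent,
after renumbering, to a model $\beta$. With Proposition~\ref{adm}, this gives
$R_\eta=A_\eta\simeq A_\beta=R_\beta$ for smooth $X$. Lemma~\ref{base} extends
the isomorphism to all projective $X$. This is the second assertion of the
theorem.

For the third, note that an isomorphism of compactifications is an isomorphism
of $H$-schemes, and that renumbering does not change the $H$-scheme. If
$\dim X\geq2$, then $X$ contains a fat point, where $\varphi=0$. The fibre of
$R_\lambda=M_\lambda$ above it is $\prod_j\PP^{\lambda_j}$. The reduced fibre
of $R_\lambda^+$ is the same, since the marked point must be the support of the
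fat point. The dimension $|\lambda|$ and the Picard number $r$ of this fibre
determine $\lambda$. Finally, the degree of $R_\lambda^+$ over $H$ is two or
three times that of $R_\lambda$. So the eleven compactifications are
distinct.\qed

\section{Comparison with the earlier constructions}

The models correspond to the varieties of \cite{Ev} as follows. There $p_i$,
$d_3$, $q_i$, $t_0$, $t_1$ are written $\sigma_i$, $\sigma_{12}$, $\sigma^i$,
$\sigma_{123}$, $\sigma^{123}$. The classical names are those given in
\cite[Th\'eor\`eme 6]{Ev}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\lambda&R_\lambda&R_\lambda^+\\ \hline
\emptyset&R_{123}=\Hilb^3X&R_{1,123}\\
(1)&R_{3,12,123}&R_{1,2,3,12,123}\ \text{(Cheah)}\\
(2)&R^1_{123}&\\
(1,1)&R^1_{1,2,3,12,13,123}\ \text{(Kleiman)}&\\
(3)&R^{123}_{123}&R^{123}_{1,123}\\
(2,1)&R^{3,123}_{3,12,123}&R^{3,123}_{1,2,3,12,123}\\
(1,1,1)&R_{max}\ \text{(Schubert, Semple, Le Barz)}&
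\end{array}
\]
Indeed, each enrichment in the table is obtained from our model by adding
structures through Lemma~\ref{low}, and such a step preserves admissibility.
To see this, let $\eta$ be admissible and let $\sigma$ be the new structure.
By the uniqueness in Lemma~\ref{res}, or by \eqref{sum}, the relations force
$R_{\eta\cup\{\sigma\}}$ into the graph of the morphism
$R_\eta=A_\eta\to H_\sigma$. This graph is $A_{\eta\cup\{\sigma\}}$.

\begin{rem}
The alternative $t_1$ in condition (c) is necessary, because
$\eta=\{t_0,t_1,q_1,q_2\}$ is admissible. On $R_\eta$, the divisors
$[t_1]-[q_1]$, $[t_1]-[q_2]$ and $[q_1]+[q_2]-[t_1]$ define a proper
monomorphism to $M_{(1,1,1)}$. This is a closed immersion, so the criterion in
the proof of Proposition~\ref{adm} applies. This enrichment is among those
excluded in \cite[\S4.2.3]{Ev}. The list of eleven is not affected.
\end{rem}

\begin{thebibliography}{GGS}

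\bibitem[CE]{CE} Casnati G., Ekedahl T., Covers of algebraic varieties I,
J. Algebraic Geom. 5 (1996).

\bibitem[Ch]{Ch} Cheah J., Cellular decompositions for nested Hilbert schemes
of points, Pacific J. Math. 183 (1998), 39--90.

\bibitem[DF]{DF} Delone B.N., Faddeev D.K., The theory of irrationalities of
the third degree, Transl. Math. Monographs 10, Amer. Math. Soc. (1964).

\bibitem[DFV]{DFV} Di Lorenzo A., Fulghesu D., Vistoli A., The integral Chow
ring of the stack of smooth non-hyperelliptic curves of genus three,
arXiv:2004.00052.

\bibitem[DP]{DP} Deopurkar A., Patel A., Counting 3-uple Veronese surfaces,
arXiv:2411.14232.

\bibitem[Ev]{Ev} Evain L., Compactifications des espaces de configuration dans
les sch\'emas de Hilbert, arXiv:math/0107041; Bull. Soc. Math. France 133
(2005), 497--539. Our references and comparisons are to the arXiv version.

\bibitem[GGS]{GGS} Gan W.T., Gross B., Savin G., Fourier coefficients of
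modular forms on $G_2$, Duke Math. J. 115 (2002).

\bibitem[K]{K} Kleiman S., Multiple-point formulas I: Iteration, Acta Math. 147
(1981).

\bibitem[Kee]{Kee} Keel S., Functorial construction of Le Barz's triangle space
with applications, Trans. Amer. Math. Soc. 335 (1993).

\bibitem[LB]{LB} Le Barz P., La vari\'et\'e des triplets complets, Duke Math.
J. 57 (1988).

\bibitem[M]{M} Miranda R., Triple covers in algebraic geometry, Amer. J. Math.
107 (1985).

\bibitem[P]{P} Poonen B., The moduli space of commutative algebras of finite
rank, J. Eur. Math. Soc. 10 (2008); arXiv:math/0608491.

\bibitem[S]{S} Semple J.G., The triangle as a geometric variable, Mathematika 1
(1954), 80--88.

\bibitem[Sch]{Sch} Schubert H., Anzahlgeometrische Behandlung des Dreiecks,
Math. Ann. 17 (1880).

\bibitem[W]{W} Wood M.M., Parametrizing quartic algebras over an arbitrary
base, Algebra Number Theory 5 (2011); arXiv:1007.5503.

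\end{thebibliography}

\end{document}
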